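\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathcal{R}_p}
\newcommand{\U}{\mathfrak{U}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\s}{\mathfrak{s}}

\begin{document}

\title{Finite $p$-groups occurring as verbal subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a prime. We determine all pairs $V$, $W$ of sets of words for which
the verbal subgroup $V(G)$ of every finite $p$-group $G$ is isomorphic to
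$W(H)$ for some finite $p$-group $H$. This happens if and only if there is a
formation $\U$ such that $V(G)=W(G^{\U})$ for all $G$. In particular,
Berkovich's question whether the derived subgroup of a finite $p$-group must
be the Frattini subgroup of a finite $p$-group has a negative answer for every
prime; this was previously known for $p=2$. The proof uses finite $p$-groups
in which the automorphisms of a verbal subgroup are controlled by a prescribed
quotient, and a uniqueness theorem for subgroups of free pro-$p$ groups.
\end{abstract}

\maketitle
\centerline{2020 Mathematics subject classification:
20D15, 20D25, 20D45, 20E10, 20E18}

\section{Introduction}

Berkovich \cite[Problem~16.11]{Kou} asked whether, given a finite $p$-group
$G$, there is always a finite $p$-group $H$ such that $\Phi(H)\cong G'$.
Ionin and Semidetnov \cite[Section~3]{IS} recently found a counterexample with
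$p=2$. They observed that a group of order $32$, to which an obstruction of
van der Waall and de Nijs \cite{WN} applies, is the derived subgroup of a
group of order $256$. Their example does not address the odd primes.

The question is part of the old problem of recognizing the groups that occur
as a specified characteristic subgroup. Frattini subgroups of arbitrary finite
groups were characterized by Eick \cite{Eick}, following work of Gasch\"utz
and Allenby \cite{All}. Frattini subgroups of $p$-groups were studied by
Bechtell \cite{Bech}, and derived subgroups by Ara\'ujo, Cameron, Casolo and
Matucci \cite{ACCM}. In a finite $p$-group both $G'$ and $\Phi(G)$ are verbal
subgroups, so Berkovich's question can be asked for any two sets of words. We
answer it in this generality, and for every prime.

For a set $V$ of words, let $\R(V)$ be the class of groups that are
isomorphic to $V(G)$ for some finite $p$-group $G$. If $\U$ is a formation of
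finite $p$-groups, then $G^{\U}$ is the least normal subgroup of $G$ whose
quotient lies in $\U$; see Section~\ref{s2}. The terms of the lower central
series, the lower exponent-$p$ central series and the derived series are
written $\gamma_c(G)$, $\lambda_c(G)$ and $G^{(k)}$, with
$\gamma_2(G)=G^{(1)}=G'$ and $\lambda_2(G)=\Phi(G)$. Our results are collected
in the following theorem.

\begin{theorem}\label{main}
Let $p$ be a prime, and let $V$ and $W$ be sets of words.
\begin{enumerate}
\item[(a)] We have $\R(V)\subseteq\R(W)$ if and only if there is a formation
$\U$ of finite $p$-groups such that $V(G)=W(G^{\U})$ for all finite $p$-groups
$G$.
\item[(b)] If $\R(V)\not\subseteq\R(W)$, then some member of $\R(V)$ is not
isomorphic to $W(H)$ for any group $H$, finite or infinite.
\item[(c)] We have $\R(V)=\R(W)$ if and only if $V(G)=W(G)$ for all finite
$p$-groups $G$.
\item[(d)] For each of the subgroups
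\[
 \gamma_c(G)\ \ (c\geq2),\qquad G^{(k)}\ \ (k\geq1),\qquad
 \lambda_c(G)\ \ (c\geq3),\qquad G^p\ \ (p\text{ odd}),
\]
the finite $p$-group $G$ can be chosen so that this subgroup is not isomorphic
to the Frattini subgroup of any finite $p$-group.
\item[(e)] For each of the subgroups $\Phi(G)$ and $\gamma_c(G)$
$(c\geq3)$, the finite $p$-group $G$ can be chosen so that this subgroup is
not isomorphic to the derived subgroup of any group.
\item[(f)] If $p\geq5$, then there is a group $G$ of order $p^{12}$ such that
$G'$ has order $p^8$ and class~$2$, and is not isomorphic to the Frattini
subgroup of any finite $p$-group.
\end{enumerate}
\end{theorem}

Parts~(a)--(c) are consequences of Theorem~\ref{compare}. Parts~(d) and~(e)
are deduced from them in Section~\ref{s6}, and part~(f) is
Theorem~\ref{explicit}.

Some inclusions between the classes $\R(V)$ are obvious. For instance, $G''$
is a derived subgroup, namely that of $G'$, and $\Phi(\gamma_3(G))$ is a
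Frattini subgroup. Theorem~\ref{main}(a) says that every inclusion arises in
this way. Its hypothesis supplies only an abstract isomorphism
$V(G)\cong W(H)$, where $H$ need have no other connection with $G$. Its
conclusion is that $H$ can be taken inside $G$, and can be chosen by one rule
for all $G$. The proof treats these two points separately.

If $V(G)=W(H)$, then $H$ acts on $V(G)$ by conjugation, and so it is natural to
look for groups $G$ in which $\Aut(V(G))$ is restricted. In Section~\ref{s3} we
show that every finite $p$-group $Q$ is a quotient of a finite $p$-group $G$ in
such a way that the map $G\to Q$ factors through $\Aut(V(G))$. The group $H$
then maps onto a subgroup of $Q$ whose $W$-subgroup is $V(Q)$. Finite
$p$-groups with prescribed induced automorphisms were constructed by Heineken
and Liebeck \cite{HL}, using Cayley graphs, and by Bryant and Kov\'acs
\cite{BK}. Our additional requirement is that the group be a verbal subgroup,
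for an arbitrary set of words. We meet it by encoding a Cayley graph in a
perfect $p$-adic Lie algebra, which is unchanged on passing to a verbal
subgroup. The use of a $p$-adic Lie algebra to restrict the automorphisms of
finite $p$-groups goes back to Gonz\'alez-S\'anchez and Jaikin-Zapirain
\cite{GJ}.

In Section~\ref{s4} we prove that a non-trivial normal subgroup of a free
pro-$p$ group of large rank is the $W$-subgroup of at most one closed subgroup.
This is in the spirit of the results of Auslander and Lyndon \cite{AL} and of
Dunwoody \cite{Dun} on abstract free groups. The uniqueness produces the
formation $\U$ in Section~\ref{s5}. The general argument relies on
compactness, and we obtain no bound on the orders of the groups in
Theorem~\ref{main}(b,d,e). The example in part~(f) is independent of the rest
of the paper.

\section{Words and formations}\label{s2}

The prime $p$ is fixed throughout, and groups act on the right. A \emph{word}
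is an element of the abstract free group on countably many letters. A set of
words is \emph{non-trivial} if it contains a word other than the identity. For
a group $X$, the subgroup generated by all values in $X$ of the words in $V$
is denoted by $V(X)$. When $X$ is a pro-$p$ group, we write $\overline V(X)$
for the closure of $V(X)$. We shall often use the fact that
\begin{equation}\label{image}
 f(V(X))=V(f(X))
\end{equation}
for every homomorphism $f$ defined on $X$. The same holds for $\overline V$
and continuous homomorphisms of pro-$p$ groups.

A \emph{formation} of finite $p$-groups is a non-empty class of finite
$p$-groups that is closed under homomorphic images and finite subdirect
products. If $\U$ is a formation, then each finite $p$-group $G$ has a least
normal subgroup $G^{\U}$ with $G/G^{\U}\in\U$, and an epimorphism $G\to H$
maps $G^{\U}$ onto $H^{\U}$. Such formations are also closed under subgroups
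\cite{Neu}, and so they are the varieties of finite $p$-groups, but we shall
not need this. A formation that contains a non-trivial group contains $C_p$,
and hence all finite elementary abelian $p$-groups.

\begin{lemma}\label{wreath}
If $W$ is a non-trivial set of words, then there is a finite $p$-group $B$,
possibly trivial, such that $W(B)=1$ and $W(B\wr C_p)\neq1$.
\end{lemma}

\begin{proof}
Set $B_0=1$ and $B_{i+1}=B_i\wr C_p$. Then $B_i$ is a Sylow $p$-subgroup of
the symmetric group of degree $p^i$, and so each finite $p$-group embeds in
some $B_i$. Free groups are residually finite $p$-groups, whence
$W(B_i)\neq1$ for some $i$. Take the least such $i$, and set $B=B_{i-1}$.
\end{proof}

\section{Automorphisms of verbal subgroups}\label{s3}

The purpose of this section is to prove the following theorem. If $N$ is a
normal subgroup of a group $X$ and $x\in X$, then $\iota(x)$ denotes the
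automorphism of $N$ induced by conjugation by $x$.

\begin{theorem}\label{cover}
Let $V$ be a non-trivial set of words, and let $Q$ be a finite $p$-group. Then
there exist a finite $p$-group $G$, an epimorphism $\pi\colon G\to Q$, and a
homomorphism $\rho\colon\Aut(V(G))\to Q$ such that $\rho(\iota(g))=\pi(g)$ for
all $g\in G$.
\end{theorem}

We shall obtain $G$ as a quotient of a $p$-adic analytic group. The following
standard facts can be found in \cite[Chapters~1, 5, 8 and~9]{DDMS}.
\begin{enumerate}
\item[(A1)] A compact $p$-adic analytic group $X$ has a Lie algebra over
$\Q_p$, which is functorial with respect to continuous homomorphisms. A closed
subgroup $Y$ of $X$ is analytic. Its Lie algebra is a subalgebra of that of
$X$, and is an ideal if $Y$ is normal. This subalgebra is zero if and only if
$Y$ is finite, and is the whole algebra if and only if $Y$ is open.
\item[(A2)] A $p$-adic analytic pro-$p$ group $X$ is finitely generated, so the
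terms of its Frattini series are open and have trivial intersection. The
profinite group $\Aut(X)$ has an open subgroup which is a finitely generated
pro-$p$ group.
\item[(A3)] Every subgroup of finite index in a finitely generated pro-$p$
group is open.
\end{enumerate}

If $Q=1$, then Theorem~\ref{cover} holds with $G=1$. Assume that $Q\neq1$, and
let $t_1,\dots,t_m$ be the non-identity elements of $Q$. For each $q\in Q$ take
a copy $\Gamma_q$ of the pro-$p$ group
\[
 \ker\bigl(\SL_2(\Z_p)\to\SL_2(\Z/p^2\Z)\bigr).
\]
For $q\in Q$ and $1\leq j\leq m$ take a copy $\Lambda_{q,j}$ of
$\Z_p^2\otimes_{\Z_p}\Sym^{j+1}(\Z_p^2)$. Let $\Gamma_q$ act naturally on the
first tensor factor of $\Lambda_{q,j}$, let $\Gamma_{t_jq}$ act naturally on
the second, and let the remaining groups $\Gamma_r$ act trivially. Set
\[
 \Gamma=\Bigl(\bigoplus_{q,j}\Lambda_{q,j}\Bigr)\rtimes\prod_{q\in Q}\Gamma_q.
\]
An element $g\in Q$ acts on $\Gamma$ by carrying $\Gamma_q$ identically to
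$\Gamma_{qg}$, and $\Lambda_{q,j}$ identically to $\Lambda_{qg,j}$. Put
$X=\Gamma\rtimes Q$, and let $\pi\colon X\to Q$ be the projection.

The group $X$ is a $p$-adic analytic pro-$p$ group. Its Lie algebra is
\[
 \LL=\m\rtimes\s,\qquad\text{where}\qquad
 \s=\bigoplus_{q\in Q}\s_q\quad\text{and}\quad\m=\bigoplus_{q,j}M_{q,j}.
\]
Here $\s_q\cong\mathfrak{sl}_2(\Q_p)$ is the Lie algebra of $\Gamma_q$, and
$M_{q,j}=\Lambda_{q,j}\otimes\Q_p$. The ideal $\m$ is abelian and $\LL/\m$ is
semisimple, so $\m$ is the soluble radical of $\LL$. Consequently an
automorphism $\alpha$ of $\LL$ induces an automorphism of $\LL/\m\cong\s$. It
permutes the simple ideals of $\s$, sending $\s_q$ to $\s_{q\sigma_\alpha}$,
say, where $\sigma_\alpha$ is a permutation of the set $Q$.

\begin{lemma}\label{lie}
For every automorphism $\alpha$ of $\LL$, the permutation $\sigma_\alpha$ is
right multiplication by an element of $Q$.
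\end{lemma}

\begin{proof}
Write $\sigma=\sigma_\alpha$. The $\s$-module $M_{q,j}$ is irreducible, being
an outer tensor product of absolutely irreducible modules. Its composition
factors as an $\s_r$-module have dimension $2$ if $r=q$, dimension $j+2\geq3$
if $r=t_jq$, and dimension~$1$ otherwise.

The image of $M_{q,j}$ under $\alpha$ is an irreducible $\s$-submodule of $\m$,
and so it is isomorphic to some $M_{r,k}$. The composition factors of this
image have dimension $2$ over $\s_{q\sigma}$, and dimension $j+2$ over
$\s_{(t_jq)\sigma}$. Therefore $r=q\sigma$, $k=j$, and
$(t_jq)\sigma=t_j(q\sigma)$. Taking $q=1$ shows that $t\sigma=t(1\sigma)$ for
all $t\in Q$.
\end{proof}

\begin{lemma}\label{open}
If $V$ is a non-trivial set of words, then $\overline V(X)$ is open in $X$.
\end{lemma}

\begin{proof}
The matrices
$\left(\begin{smallmatrix}1&p^2\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\p^2&1\end{smallmatrix}\right)$ generate an
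abstract free group of rank~$2$, since $p^2\geq2$. Thus $\Gamma_q$ contains
free groups of every finite rank, and $V(\Gamma_q)$ is infinite. By (A1), the
Lie algebra of $\overline V(\Gamma_q)$ is a non-zero ideal of the simple
algebra $\s_q$, and so it equals $\s_q$. Hence the Lie algebra of
$\overline V(X)$ is an ideal of $\LL$ containing $\s$. It also contains
$[\m,\s]=\m$, and another application of (A1) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{cover}}]
Set $N=\overline V(X)$. By Lemma~\ref{open}, the Lie algebra of $N$ is $\LL$,
and so $\Aut(N)$ acts on $\LL$. By Lemma~\ref{lie}, the resulting action on
the simple ideals of $\s$ defines a homomorphism
\[
 \hat\rho\colon\Aut(N)\to Q.
\]
Conjugation by an element of $\Gamma$ preserves each simple ideal of $\LL/\m$,
while conjugation by $g\in Q$ sends $\s_q$ to $\s_{qg}$. Therefore
\begin{equation}\label{rhohat}
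 \hat\rho(\iota(x))=\pi(x)\qquad\text{for all }x\in X.
\end{equation}

It remains to pass to a finite quotient. Let $K_0=N$ and $K_{i+1}=\Phi(K_i)$.
These are open normal subgroups of $X$. Set $A_i=\Aut(N/K_i)$. For $j\geq i$,
the group $K_i/K_j$ is a term of the Frattini series of $N/K_j$, and so there
is a natural homomorphism $A_j\to A_i$. Moreover, $\Aut(N)=\varprojlim A_i$.
By (A2) and (A3), the kernel of $\hat\rho$ is open. Hence we can choose $i$
such that $K_i\leq\Gamma$, and such that $\hat\rho$ factors through the image
$I$ of $\Aut(N)$ in $A_i$.

The images in $A_i$ of the groups $A_j$, for $j\geq i$, form a descending
chain. Their intersection is $I$, because an inverse limit of non-empty finite
sets is non-empty. As $A_i$ is finite, there is some $j\geq i$ for which the
image of $A_j$ is exactly $I$.

Now take $G=X/K_j$. This is a finite $p$-group, and $\pi$ induces an
epimorphism $G\to Q$. By~\eqref{image} we have $V(G)=N/K_j$, and so
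$\Aut(V(G))=A_j$. Let $\rho$ be the composite $A_j\to I\to Q$. For $x\in X$,
conjugation by $x$ and conjugation by $xK_j$ induce the same element of $A_i$.
Thus~\eqref{rhohat} gives the required property of $\rho$.
\end{proof}

\section{Verbal subgroups of subgroups of free pro-$p$ groups}\label{s4}

Let $F_n$ be the free pro-$p$ group of finite rank $n$. For a pro-$p$ group
$S$, write $H^1(S)$ for the space of continuous homomorphisms $S\to\F_p$. We
recall the following facts from \cite[Chapters~3 and~7]{RZ}. A closed subgroup
$S$ of $F_n$ is a free pro-$p$ group. In particular, a continuous homomorphism
from $S$ to a quotient of a finite $p$-group $T$ can be lifted to $T$. An open
subgroup $U$ of $F_n$ has rank $1+|F_n:U|(n-1)\geq n$, and every minimal
generating set of $U$ is a free basis.

The first lemma is known; it follows from the pro-$p$ version of M.~Hall's
theorem \cite{Lub}. We include the short proof.

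\begin{lemma}\label{rank}
If a closed subgroup $S$ of $F_n$ contains a non-trivial normal subgroup $N$
of $F_n$, then $\dim H^1(S)\geq n$.
\end{lemma}

\begin{proof}
We may suppose that $H^1(S)$ is finite. It is the direct limit of the spaces
$H^1(U)$, where $U$ runs over the open subgroups containing $S$. Thus the
restriction $H^1(U)\to H^1(S)$ is surjective for some such $U$. Equivalently,
$S/\Phi(S)$ embeds in $U/\Phi(U)$, and so a minimal generating set
$x_1,\dots,x_r$ of $S$ extends to a free basis of $U$.

Suppose that this basis has a further element $y$. Define a continuous
homomorphism $U\to S\wr C_p$ by sending each $x_i$ to itself in the first
coordinate of the base group, and the other basis elements to a generator of
$C_p$. This map is injective on $S$, and it sends $S$ and $S^y$ into different
coordinates. Hence $N\leq S\cap S^y=1$, which is not the case. Therefore $S=U$
and $r\geq n$.
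\end{proof}

\begin{theorem}\label{unique}
Let $W$ be a non-trivial set of words. There is an integer $n_0$ with the
following property. If $n\geq n_0$ and $N$ is a non-trivial closed normal
subgroup of $F_n$, then at most one closed subgroup $E$ of $F_n$ satisfies
$\overline W(E)=N$.
\end{theorem}

\begin{proof}
Choose $B$ as in Lemma~\ref{wreath}. Set $T=B\wr C_p$, and let $T_0$ be the
base group of $T$. Then $W(T_0)=1$ and $W(T)\neq1$. Let $t$ be the minimal
number of generators of $T$, and set $n_0=2t$. As $T_0$ is a maximal subgroup
of $T$, we may identify $T/\Phi(T)$ with $\F_p^t$ so that $T_0/\Phi(T)$
consists of the vectors whose first coordinate is zero.

Suppose that $\overline W(E_1)=\overline W(E_2)=N$, and let $S$ be the closed
subgroup generated by $E_1$ and $E_2$. Let $r_i$, possibly infinite, be the
rank of the restriction map $H^1(S)\to H^1(E_i)$. We claim that
\begin{equation}\label{claim}
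 r_2\geq t\quad\text{implies}\quad E_1=S.
\end{equation}

Assume that $r_2\geq t$ and $E_1\neq S$. Then $E_1$ lies in a maximal open
subgroup of $S$, so some non-zero $\chi_1\in H^1(S)$ vanishes on $E_1$. As
$E_1$ and $E_2$ generate $S$, the restriction of $\chi_1$ to $E_2$ is non-zero.
Since $r_2\geq t$, we can choose $\chi_2,\dots,\chi_t\in H^1(S)$ such that the
restrictions of $\chi_1,\dots,\chi_t$ to $E_2$ are linearly independent. Lift
the homomorphism
\[
 (\chi_1,\dots,\chi_t)\colon S\to\F_p^t=T/\Phi(T)
\]
to a continuous homomorphism $f\colon S\to T$. Then $f(E_1)\leq T_0$. Also
$f(E_2)\Phi(T)=T$, and so $f(E_2)=T$. By~\eqref{image},
\[
 W(T)=W(f(E_2))=f(N)=W(f(E_1))\leq W(T_0)=1.
\]
This contradiction proves~\eqref{claim}. By symmetry, $r_1\geq t$ implies
$E_2=S$.

The map $H^1(S)\to H^1(E_1)\oplus H^1(E_2)$ is injective, and $S$ contains
$N$. Thus Lemma~\ref{rank} gives $r_1+r_2\geq n\geq2t$, and we may assume that
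$r_2\geq t$. By~\eqref{claim}, $E_1=S$. But then
$r_1=\dim H^1(S)\geq t$, and so $E_2=S$ also.
\end{proof}

\section{Comparing two sets of words}\label{s5}

We now combine the results of the last two sections.

\begin{theorem}\label{compare}
For sets of words $V$ and $W$ the following conditions are equivalent.
\begin{enumerate}
\item[(i)] $\R(V)\subseteq\R(W)$.
\item[(ii)] For every finite $p$-group $G$ there is a group $H$, not
necessarily finite, such that $V(G)\cong W(H)$.
\item[(iii)] Every finite $p$-group $Q$ has a subgroup $Q_1$ such that
$V(Q)=W(Q_1)$.
\item[(iv)] For every $n$, there is a closed subgroup $E_n$ of $F_n$ such that
$\overline V(F_n)=\overline W(E_n)$.
\item[(v)] There is a formation $\U$ of finite $p$-groups such that
$V(G)=W(G^{\U})$ for every finite $p$-group $G$.
\end{enumerate}
If these conditions hold and $V$ is non-trivial, then $\U$ is unique.
\end{theorem}

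\begin{proof}
If $V$ is trivial, then all five conditions hold, with $\U$ the class of all
finite $p$-groups. Assume that $V$ is non-trivial. It is clear that (v)
implies (i), and that (i) implies (ii).

Suppose that (ii) holds, and let $Q$ be a finite $p$-group. Choose $G$, $\pi$
and $\rho$ as in Theorem~\ref{cover}, and set $N=V(G)$. By (ii) we may
identify $N$ with $W(H)$ for some group $H$. Conjugation gives a homomorphism
$H\to\Aut(N)$; let $f\colon H\to Q$ be its composite with $\rho$. An element
$x\in N$ induces the same inner automorphism of $N$ whether it is regarded as
an element of $G$ or of $H$. Hence $f$ and $\pi$ agree on $N$,
and~\eqref{image} yields
\[
 W(f(H))=f(N)=\pi(N)=V(Q).
\]
Thus (iii) holds with $Q_1=f(H)$.

Suppose that (iii) holds. Let $L_1\geq L_2\geq\cdots$ be open normal subgroups
of $F_n$ with trivial intersection. Let $\mathcal S_i$ be the set of subgroups
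$Y$ of $F_n/L_i$ such that $W(Y)=V(F_n/L_i)$. Each $\mathcal S_i$ is finite and
non-empty, and by~\eqref{image} the natural projection maps
$\mathcal S_{i+1}$ into $\mathcal S_i$. Hence there are subgroups
$Y_i\in\mathcal S_i$ such that $Y_{i+1}$ projects onto $Y_i$ for all $i$. Set
$E_n=\varprojlim Y_i$. The closed subgroups $\overline W(E_n)$ and
$\overline V(F_n)$ have the same image in every $F_n/L_i$, and so they are
equal. This proves (iv).

Suppose that (iv) holds. The abstract free group of rank $n$ embeds in $F_n$,
so $\overline V(F_n)\neq1$ for large $n$. In particular, $W$ is non-trivial.
By Theorem~\ref{unique}, there is an integer $n_1$ such that, for $n\geq n_1$,
the subgroup $E_n$ is the only one with the property in (iv). All free
pro-$p$ groups in the rest of the proof have rank at least $n_1$. If
$\theta\colon F_k\to F_n$ is a continuous epimorphism, then
$\overline W(\theta(E_k))=\overline V(F_n)$ by~\eqref{image}. Hence
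\begin{equation}\label{compatible}
 \theta(E_k)=E_n.
\end{equation}

Given a finite $p$-group $G$, choose a continuous epimorphism
$\varphi\colon F_n\to G$, and define $U(G)=\varphi(E_n)$. To see that this
does not depend on the choice, let $\psi\colon F_m\to G$ be another. The fibre
product
\[
 D=\{(x,y)\in F_n\times F_m\mid\varphi(x)=\psi(y)\}
\]
is open in $F_n\times F_m$. It is therefore finitely generated, and so is a
quotient of some $F_k$. Both projections of $D$ are surjective. We obtain
epimorphisms $\theta_1\colon F_k\to F_n$ and $\theta_2\colon F_k\to F_m$ with
$\varphi(\theta_1(z))=\psi(\theta_2(z))$ for all $z\in F_k$. Now
\eqref{compatible} shows that $\varphi(E_n)=\psi(E_m)$.

It follows from this independence that every epimorphism $G\to H$ of finite
$p$-groups maps $U(G)$ onto $U(H)$. In particular, $U(G)$ is characteristic in
$G$, and a normal subgroup $K$ of $G$ satisfies $U(G/K)=1$ if and only if
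$U(G)\leq K$. Thus the class $\U$ of finite $p$-groups $G$ with $U(G)=1$ is a
formation, and $G^{\U}=U(G)$ for all $G$. Finally,
\[
 W(G^{\U})=\varphi(\overline W(E_n))=\varphi(\overline V(F_n))=V(G),
\]
and (v) holds.

To prove uniqueness, let $\U'$ be any formation as in (v). The inverse limit
of the groups $(F_n/L_i)^{\U'}$ is a closed subgroup of $F_n$ with the
property in (iv), and so it equals $E_n$. Taking images under $\varphi$ gives
$G^{\U'}=U(G)$. Hence $\U'=\U$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{main}(a)--(c)}]
Part~(a) is the equivalence of (i) and (v) in Theorem~\ref{compare}, and
part~(b) is the equivalence of (i) and (ii). If $\R(V)\subseteq\R(W)$, then
$V(G)=W(G^{\U})\leq W(G)$ for all finite $p$-groups $G$. Applying this in both
directions proves the non-trivial implication in part~(c).
\end{proof}

\section{Frattini subgroups and derived subgroups}\label{s6}

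For many sets $V$, the formation in Theorem~\ref{compare} is forced to be
trivial. Let $P_n$ be the regular wreath product $C_p\wr(C_p)^n$.

\begin{lemma}\label{small}
Suppose that $W(C_p)=1$, and that $V(P_n)\neq1$ for some $n$. Then
$\R(V)\subseteq\R(W)$ if and only if $V(G)=W(G)$ for all finite $p$-groups~$G$.
\end{lemma}

\begin{proof}
Suppose that $\R(V)\subseteq\R(W)$, and let $\U$ be as in
Theorem~\ref{compare}(v). If $\U$ contains a non-trivial group, then it
contains $(C_p)^n$. In that case $P_n^{\U}$ lies in the elementary abelian
base group of $P_n$, and $V(P_n)=W(P_n^{\U})=1$, contrary to the hypothesis.
Hence $G^{\U}=G$ for all $G$, and $V(G)=W(G)$. The converse is immediate.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{main}(d,e)}]
Identify the base group of $P_n$ with the group algebra of $(C_p)^n$ over
$\F_p$. If $g_1,\dots,g_n$ is a basis of $(C_p)^n$, then
$(g_1-1)\cdots(g_n-1)$ is a non-zero element of $\gamma_{n+1}(P_n)$. Also
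$P_1$ has an element of order $p^2$. Thus each of the verbal subgroups
$\gamma_c(G)$, $\lambda_c(G)$ and $G^p$ is non-trivial for some $G=P_n$.

(d) Let $W=\{x^p,[x,y]\}$, so that $W(G)=\Phi(G)$ for finite $p$-groups $G$.
In the cyclic group of order $p^2$, the subgroups $\gamma_c(G)$ with $c\geq2$
and $\lambda_c(G)$ with $c\geq3$ differ from $\Phi(G)$. For odd $p$, we have
$G^p\neq\Phi(G)$ in the non-abelian group of order $p^3$ and exponent $p$.
Lemma~\ref{small} settles these three cases.

Now let $V$ define the $k$th derived subgroup, and suppose that
$\R(V)\subseteq\R(W)$. Choose $n$ with $\overline V(F_n)\neq1$. By
Theorem~\ref{compare}(iv), $\overline V(F_n)=\Phi(E)$ for a closed subgroup $E$
of $F_n$. Each factor of the closed derived series of $F_n$ is the
abelianization of a free pro-$p$ group, and so is torsion-free. Hence
$F_n/\overline V(F_n)$ is torsion-free, and its elementary abelian subgroup
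$E/\Phi(E)$ is trivial. Thus $E=1$, which contradicts the choice of $n$.

(e) Let $W=\{[x,y]\}$. We have $\Phi(G)\neq G'$ when $G$ is cyclic of order
$p^2$, and $\gamma_c(G)\neq G'$ when $c\geq3$ and $G$ has class~$2$. In both
cases Lemma~\ref{small} gives $\R(V)\not\subseteq\R(W)$, and the assertion
follows from Theorem~\ref{main}(b).
\end{proof}

The restriction to $p$-groups in Theorem~\ref{main}(d) is necessary. Allenby
\cite{All} proved that a normal subgroup of a finite group that lies in the
Frattini subgroup is itself the Frattini subgroup of some finite group. This
applies to all the subgroups listed in~(d). Hence, for every prime $p$, some
$p$-group is the Frattini subgroup of a finite group, but not of a finite
$p$-group.

We end with an explicit counterexample to Berkovich's question for $p\geq5$.
Let $R=\Z/p^2\Z$, and let $e_1,\dots,e_4$ be the standard basis of $R^4$.
Define an alternating form on $R^4$ by
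\[
 \langle e_1,e_4\rangle=1,\qquad\langle e_2,e_3\rangle=-1,\qquad
 \langle e_i,e_j\rangle=0\quad\text{if }i+j\neq5.
\]
Let $Y$ be the set $R^4\times R$ with the multiplication
\[
 (u,s)(v,t)=\bigl(u+v,\;s+t+\tfrac12\langle u,v\rangle\bigr).
\]
Then $Y$ is a group of order $p^{10}$, with
$[(u,s),(v,t)]=(0,\langle u,v\rangle)$ and $(u,s)^p=(pu,ps)$.

Let $D$ be the endomorphism of $R^4$ given by $e_iD=e_{i+1}$ for $i\leq3$ and
$e_4D=0$. Then $D^4=0$ and $\langle uD,v\rangle=-\langle u,vD\rangle$. As $6$
is a unit in $R$, we can form
\[
 a=\exp(D)=1+D+\tfrac12D^2+\tfrac16D^3.
\]
We have $a^k=\exp(kD)$ for all integers $k$, and so $a$ has order $p^2$. The
adjoint of $a$ is $\exp(-D)=a^{-1}$. Hence $a$ preserves the form, and it acts
on $Y$ by $(u,s)\mapsto(ua,s)$.

\begin{theorem}\label{explicit}
Let $p\geq5$, and let $G=Y\rtimes\langle a\rangle$. Then $|G|=p^{12}$, and $G'$
has order $p^8$ and class~$2$. There is no finite $p$-group $H$ with
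$\Phi(H)\cong G'$.
\end{theorem}

\begin{proof}
We have $Y'=0\times R$, and the image of $a-1$ is $Re_2+Re_3+Re_4$. Therefore
\[
 N:=G'=(Re_2+Re_3+Re_4)\times R\qquad\text{and}\qquad Z(N)=Re_4\times R.
\]
This gives the assertions on order and class. Both $Z(N)$ and $N/Z(N)$ are
isomorphic to $R^2$. The $p$th powers in $N$ form a subgroup $N^p$, and
$\overline N=N/N^p$ is a non-abelian group of exponent $p$.

We note that if $g\in\GL_2(R)$ and $g^p=1$, then $g\equiv1\pmod p$. Indeed,
write $g=1+b$. The reduction of $b$ modulo $p$ is a nilpotent $2\times2$
matrix, so $b^2\equiv0\pmod p$. Thus $pb^2=0$ and $b^4=0$. As $p\geq5$, the
binomial theorem gives $1=g^p=1+pb$, and so $b\equiv0\pmod p$.

Suppose that $N=\Phi(H)$ for a finite $p$-group $H$. The group $N$ acts
trivially on $Z(N)$ and on $N/Z(N)$, and $H/N$ is elementary abelian. By the
previous paragraph, $H$ acts trivially on the Frattini quotients of $Z(N)$ and
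of $N/Z(N)$. Hence $H$ centralizes both $\overline Z$ and
$\overline N/\overline Z$, where $\overline Z$ is the image of $Z(N)$ in
$\overline N$. It follows that $H/C_H(\overline N)$ embeds in the elementary
abelian group $\Hom(\overline N/\overline Z,\overline Z)$. Consequently
$\Phi(H)=N$ centralizes $\overline N$. This is impossible, as $\overline N$ is
non-abelian.
\end{proof}

\begin{thebibliography}{DDMS99}

\bibitem[All80]{All}
R.\,B.\,J.\,T. Allenby, Normal subgroups contained in Frattini subgroups are
Frattini subgroups, \emph{Proc. Amer. Math. Soc.} \textbf{78} (1980), 315--318.

\bibitem[ACCM19]{ACCM}
J. Ara\'ujo, P.\,J. Cameron, C. Casolo and F. Matucci, Integrals of groups,
\emph{Israel J. Math.} \textbf{234} (2019), 149--178.

\bibitem[AL55]{AL}
M. Auslander and R.\,C. Lyndon, Commutator subgroups of free groups,
\emph{Amer. J. Math.} \textbf{77} (1955), 929--931.

\bibitem[Bec66]{Bech}
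H. Bechtell, Frattini subgroups and $\Phi$-central groups,
\emph{Pacific J. Math.} \textbf{18} (1966), 15--23.

\bibitem[BK78]{BK}
R.\,M. Bryant and L.\,G. Kov\'acs, Lie representations and groups of prime
power order, \emph{J. London Math. Soc.} (2) \textbf{17} (1978), 415--421.

\bibitem[DDMS99]{DDMS}
J.\,D. Dixon, M.\,P.\,F. du Sautoy, A. Mann and D. Segal,
\emph{Analytic pro-$p$ groups}, second edition, Cambridge University Press,
1999.

\bibitem[Dun65]{Dun}
M.\,J. Dunwoody, On verbal subgroups of free groups, \emph{Arch. Math.}
\textbf{16} (1965), 153--157.

\bibitem[Eic97]{Eick}
B. Eick, The converse of a theorem of W.~Gasch\"utz on Frattini subgroups,
\emph{Math. Z.} \textbf{224} (1997), 103--111.

\bibitem[GJ15]{GJ}
J. Gonz\'alez-S\'anchez and A. Jaikin-Zapirain, Finite $p$-groups with small
automorphism group, \emph{Forum Math. Sigma} \textbf{3} (2015), e7.

\bibitem[HL74]{HL}
H. Heineken and H. Liebeck, The occurrence of finite groups in the
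automorphism group of nilpotent groups of class~2, \emph{Arch. Math.}
\textbf{25} (1974), 8--16.

\bibitem[IS26]{IS}
V. Ionin and A. Semidetnov, On some more problems from the Kourovka Notebook,
arXiv:2608.29219 (2026).

\bibitem[KM]{Kou}
E.\,I. Khukhro and V.\,D. Mazurov (editors), \emph{Unsolved problems in group
theory. The Kourovka Notebook}, arXiv:1401.0300.

\bibitem[Lub82]{Lub}
A. Lubotzky, Combinatorial group theory for pro-$p$ groups,
\emph{J. Pure Appl. Algebra} \textbf{25} (1982), 311--325.

\bibitem[Neu70]{Neu}
P.\,M. Neumann, A note on formations of finite nilpotent groups,
\emph{Bull. London Math. Soc.} \textbf{2} (1970), 91.

\bibitem[RZ10]{RZ}
L. Ribes and P. Zalesskii, \emph{Profinite groups}, second edition, Springer,
2010.

\bibitem[WN95]{WN}
R.\,W. van der Waall and C.\,H.\,W.\,M. de Nijs, On the embedding of a finite
group as Frattini subgroup, \emph{Bull. Belg. Math. Soc. Simon Stevin}
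\textbf{2} (1995), 519--527.

\end{thebibliography}

\end{document}
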